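\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Spec}{Spec}

\newcommand{\ka}{{\mathcal A}}
\newcommand{\ke}{{\mathcal E}}
\newcommand{\kf}{{\mathcal F}}
\newcommand{\kk}{{\mathcal K}}
\newcommand{\kn}{{\mathcal N}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\HH}{{\mathrm H}}
\renewcommand{\P}{{\mathbb P}}

\newtheorem{sub}{}[section]

\begin{document}

\title[The optimal Babylonian tower bound]{The optimal Babylonian tower bound
for principal bundles over projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

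\begin{abstract}
Let $\ke$ be a non-split principal $G$-bundle over $\P_n$, $n\geq 2$, where
$G$ is any linear algebraic group in any characteristic. We show that if $\ke$
extends to $\P_N$, then the negative part of $\HH^1_\ast(\ad(\ke))$ has
dimension at least $N+1$, and that this remains true modulo any linear form.
We also show that $\dim\HH^1(\ad(\ke)(-1))\geq n+1$. These results strengthen
the two theorems of Biswas, Coand\u{a} and Trautmann (2009). Examples show
that, as $G$ varies, there is no further restriction on $n$, $N$ and the
numbers $\dim\HH^1(\ad(\ke)(-i))$, $i>0$.
\end{abstract}

\maketitle

Throughout, $k$ is an algebraically closed field of arbitrary characteristic,
$G$ is a linear algebraic group over $k$ (smooth, but not necessarily connected
or reductive), and $n\geq 2$. Principal bundles are locally trivial in the
\'etale topology. As in \cite{bct}, a principal $G$-bundle over $\P_n$ is
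\textit{split} when its structure group can be reduced to a torus. For a vector
bundle this means being a direct sum of line bundles. The two notions are
linked as follows.

\vskip3mm
{\bf Proposition 1:}\quad
\textit{A principal $G$-bundle over $\P_n$ is split if the vector bundles
associated to it by the finite dimensional representations of $G$ are all
split.}
\vskip3mm

For reductive $G$ the adjoint representation suffices, see
\cite[Theorem 4.3]{bgh} and \cite[Proposition 1]{bct}. A direct proof of
Proposition 1 for all $G$ is given in Section \ref{prop1}.

By the Babylonian tower theorem of Barth and Van de Ven \cite{bv}, Tyurin
\cite{ty} and Sato \cite{sa}, a non-split vector bundle over $\P_n$ does not
extend to $\P_{n+m}$ for large $m$. For a principal $G$-bundle $\ke$ over
$\P_n$ with adjoint bundle $\ad(\ke)$, and a linear form $t\neq 0$, put
\begin{align*}
h(\ke)&=\sum_{i>0}\dim\HH^1(\ad(\ke)(-i)),\\
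\rho(\ke,t)&=\sum_{i>0}\dim\Coker\bigl(\HH^1(\ad(\ke)(-i-1))
\overset{t}{\longrightarrow}\HH^1(\ad(\ke)(-i))\bigr)\ \leq\ h(\ke).
\end{align*}
Biswas, Coand\u{a} and Trautmann \cite[Theorem 1]{bct} proved that $\ke$ is
split if it extends to $\P_{n+m}$ with $m>h(\ke)$, provided that
$\mathrm{char}(k)=0$ or that $G$ is reductive. The case $G=\GL_r$ is due to
Coand\u{a} and Trautmann \cite{ct}, who improved a bound of Flenner \cite{fl}.
Bounds for vector bundles in terms of other invariants were given by Coand\u{a}
\cite{c1}, \cite{c2}. Our main result is:

\vskip3mm
{\bf Theorem 1:}\quad
\textit{Suppose that the principal $G$-bundle $\ke$ over $\P_n$ extends to a
principal $G$-bundle $\kf$ over $\P_{n+m}$, $m\geq 0$, and that
\[
m\ \geq\ \rho(\ke,t)-n
\]
for some linear form $t\neq 0$. Then $\kf$ and $\ke$ are split. In particular,
this is the case if $m\geq h(\ke)-n$.}
\vskip3mm

Thus the hypothesis on $G$ and $k$ is removed, the bound drops by $n+1$, and
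only the cohomology modulo $t$ has to be counted. The last gain is unbounded,
even for $G=\GL_2$: there are bundles over $\P_2$ with $\rho(\ke,t)\leq 4$ and
$h(\ke)$ arbitrarily large (Remark \ref{gain}). It also yields a bound in which
no cohomology group appears.

\vskip3mm
{\bf Corollary:}\quad
\textit{Let $\kf$ be a non-split principal $G$-bundle over $\P_N$, $N\geq 2$,
let $L$ be any line, and write $\ad(\kf)|L\simeq\bigoplus\ko_L(a_i)$. Then}
\[
c_2(\ad(\kf))-\sum_{i<j}a_ia_j\ \geq\ N+1 .
\]
\vskip3mm

For any vector bundle the analogous difference is known to be non-negative, and
zero only in the split case, see \cite{ef} and \cite{br}.

When no extension is given, a single cohomology group detects splitting.

\vskip3mm
{\bf Theorem 2:}\quad
\textit{A principal $G$-bundle $\ke$ over $\P_n$ with
$\dim\HH^1(\ad(\ke)(-1))\leq n$ is split.}
\vskip3mm

The earlier criteria of this kind require $\HH^1(\ad(\ke)(-i))=0$ for all
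$i>0$. They are due to Mohan Kumar \cite{mk} for $\GL_r$, following Kempf
\cite{k}, to Biswas \cite{b} for complex reductive groups, and to
\cite[Theorem 2]{bct} for reductive groups in general.

Theorems 1 and 2 cannot be improved in terms of the numbers that make up
$h(\ke)$:

\vskip3mm
{\bf Theorem 3:}\quad
\textit{Let $N\geq n$, and let $h_1,h_2,\dots$ be non-negative integers, almost
all zero. The following are equivalent.\\
a) For some $G$ there is a non-split principal $G$-bundle $\ke$ over $\P_n$
which extends to $\P_N$ and has $\dim\HH^1(\ad(\ke)(-i))=h_i$ for all $i>0$.\\
b) $h_1\geq n+1$ and $\sum_{i>0}h_i\geq N+1$.\\
For $n\geq 3$, the group in a) can be taken to be a general linear group.}
\vskip3mm

The same examples show that the bounds in Theorem 1 and in the Corollary are
sharp for all $n$, $m$ and $N$. The dimension of $G$ grows with $N$ in these
examples. We do not obtain a bound depending on $G$ alone, which for $\GL_2$
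would be a form of Hartshorne's conjecture.

The use of infinitesimal neighbourhoods goes back to \cite{k} and \cite{ct}.
In \cite{ct} and \cite{bct} the bundle $\kf$ is expanded along $\P_n$. We expand
it along a hyperplane of $\P_n$ instead, and in all directions, including those
inside that hyperplane. This gives a polynomial map on $k^{n+m+1}$ with
homogeneous components, and we estimate its fibre at a point other than the
origin. The term $-n$ has a counterpart in the theorem of Zak and L'vovsky on
extensions of projective varieties \cite{lv}.

\section{Some lemmas on framed isomorphisms}

We write $h^i$ for $\dim\HH^i$, and $\P(V)$ for the space of lines in $V$. We
use Horrocks' theorem \cite{ho}, valid in any characteristic, that a vector
bundle over a projective space is split if its restriction to one linear
subspace of dimension $\geq 2$ is split.

Let $\kf$, $\kf'$ be principal $G$-bundles over a $k$-scheme $X$. Then
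$\Isom(\kf,\kf')$ is smooth and affine over $X$. Consequently (compare
\cite[Section 1]{bct}):

\vskip2mm
\noindent $(\ast)$\quad\textit{An isomorphism $\kf\to\kf'$ given over the
subscheme defined by an ideal sheaf $\mathcal I$ with ${\mathcal I}^2=0$ extends
over each affine open subset of $X$. The local extensions form a torsor under
$\ad(\kf)\otimes\mathcal I$.}
\vskip2mm

Let $P=\P_n$, let $H\subset P$ be the hyperplane $t=0$, and let $\widehat P$ be
the formal completion of $P$ along $H$. For a $k$-algebra $A$, a subscript $A$
denotes base change to $\Spec A$, and $\widehat P_A$ is the completion of $P_A$
along $H_A$. If two bundles have been identified over $H_A$, an isomorphism
between them is called \textit{framed} when it restricts to this
identification. By an \textit{Artin algebra} we mean a finite dimensional local
$k$-algebra $(A,\fm_A)$.

\begin{sub}\label{obs}{\bf Lemma:}\quad
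Let $A'$ be an Artin algebra and $A=A'/K$, where $K\subset\fm_{A'}$ and
$\fm_{A'}K=0$. Let $\ke$ be a principal $G$-bundle over $P$, and $\kf'$ one over
$P_{A'}$ which is identified with $\ke_{A'}$ over $H_{A'}$. A framed isomorphism
$\phi:\ke_A\to\kf'|P_A$ has framed liftings locally on $P_{A'}$. Their
differences define a class in
\[
\HH^1(\ad(\ke)(-1))\otimes_kK ,
\]
which vanishes if and only if $\phi$ has a global framed lifting. This class is
compatible with dividing $A'$ by a subspace of $K$.
\end{sub}

\begin{proof}
The isomorphism $\phi$ and the identification over $H_{A'}$ agree on the
intersection $H_A$. So they glue over the subscheme $P_A\cup H_{A'}$. The ideal
sheaf of this subscheme is $tK\ko_{P_{A'}}\simeq\ko_P(-1)\otimes_kK$, and
$(\ast)$ applies.
\end{proof}

\begin{sub}\label{lef}{\bf Lemma:}\quad
a) An isomorphism over $\widehat P$ between two reflexive sheaves on $P$ extends
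to an isomorphism over $P$.\\
b) If $A$ is an Artin algebra, an isomorphism over $\widehat P_A$ between two
principal $G$-bundles on $P_A$ extends to an isomorphism over $P_A$.
\end{sub}

\begin{proof}
A reflexive sheaf $\mathcal R$ has depth $\geq 2$ at all closed points, so
$\HH^j({\mathcal R}(-i))=0$ for $j=0,1$ and $i\gg 0$. Hence every section of
$\mathcal R$ over $\widehat P$ extends uniquely to $P$. Applying this to the two
sheaves of homomorphisms one gets a).

A vector bundle over $P_A$ is locally free of finite rank over $\ko_P$. So the
same argument proves b) for vector bundles. In general, choose a closed
embedding $G\subset\GL_r$ and extend the induced isomorphism of vector bundles.
The extension respects the $G$-structures over a closed subscheme of $P_A$ that
contains all infinitesimal neighbourhoods of $H_A$. The homogeneous ideal of
this subscheme lies in $\bigcap_i(t^i)=0$.
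\end{proof}

Let $F$ be a vector bundle over a projective space, $p$ a point, and $L$ a line
through $p$. The summands of degree $\geq j$ of $F|L$ span a well defined
subbundle. We denote its fibre at $p$ by $\Phi_j(L)\subset F(p)$. The next lemma
is a standard argument from the proofs of the classical tower theorem, cf.\
\cite{ty}, \cite{sa}.

\begin{sub}\label{pencil}{\bf Lemma:}\quad
Let $F$ be a vector bundle over $\P_2$ and $p\in\P_2$. If the subspaces
$\Phi_j(L)$ do not depend on the line $L$ through $p$, then $F$ is split.
\end{sub}

\begin{proof}
Let $\beta:X\to\P_2$ be the blow-up of $p$ and $\pi:X\to\P_1$ its ruling. The
splitting type of $\beta^\ast F$ is the same on all fibres of $\pi$. Hence the
subbundles just described fit into a filtration of $\beta^\ast F$ with quotients
$\beta^\ast\ko(j)\otimes\pi^\ast K_j$, for some vector bundles $K_j$ over
$\P_1$. Restriction to the exceptional curve gives
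$K_j\simeq(\Phi_j/\Phi_{j+1})\otimes_k\ko$. Since $\HH^1(X,\beta^\ast\ko(a))=0$
for all $a$, the bundle $\beta^\ast F$ is the direct sum of these quotients. So
$F=\beta_\ast\beta^\ast F$ is split.
\end{proof}

\section{Proof of Theorem 1}

Write $\P_{n+m}=\P(V)$, and let $H=\P(W)$ be the hyperplane $t=0$ of $\P_n$.
Thus $\dim V=n+m+1$ and $\dim W=n$. Put
\[
M=\bigoplus_{l\in\mathbb Z}\HH^1(\ad(\ke)(l)),\qquad \ka=\ad(\ke)|H .
\]
For each $l$ there is an exact sequence
\begin{multline*}
0\to\HH^0(\ad(\ke)(l-1))\to\HH^0(\ad(\ke)(l))\to\HH^0(\ka(l))\\
\to M_{l-1}\to M_l\to(M/tM)_l\to 0 ,
\end{multline*}
and all its terms vanish for $l\ll 0$. Summing dimensions over $l\leq j$ we
obtain
\begin{equation}\label{sum}
\sum_{l\leq j}\dim(M/tM)_l=h^1(\ad(\ke)(j))-h^0(\ad(\ke)(j))
+\sum_{l\leq j}h^0(\ka(l)).
\end{equation}
For $j=-1$ the left hand side is $\rho(\ke,t)$.

Let $P=\P(W\oplus k)$, with points $[w:t]$. For $v\in V$ consider
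\[
\psi_v:P\dashrightarrow\P(V),\quad [w:t]\mapsto[w+tv],
\qquad\text{and}\qquad \kf_v=\psi_v^\ast\kf .
\]
If $v\notin W$, then $\psi_v$ is a linear embedding. If $v\in W$, it is the
projection onto $H$ from the point $[-v:1]$, and $\kf_v$ is defined away from
that point. All the $\kf_v$ restrict to $\kf|H$ on $H$. Fix $v_0\notin W$ such
that $\psi_{v_0}$ identifies $P$ with the given $\P_n$. Then $\kf_{v_0}=\ke$.

\begin{sub}\label{kur}{\bf Lemma:}\quad
There is a set $\kk$ of homogeneous polynomials of positive degree on $V$ with
the following properties.\\
a) If $f(v)=f(v')$ for all $f\in\kk$, then there is a framed isomorphism
$\kf_v\simeq\kf_{v'}$ over $\widehat P$.\\
b) The ideal $\fa=(f-f(v_0)\mid f\in\kk)$ of the local ring $\ko_{V,v_0}$ can be
generated by $\rho(\ke,t)$ elements.
\end{sub}

\begin{proof}
(I) \textit{Coordinates.} Let $(U_a)$ be the standard affine cover of $H$, and
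let $(C^\bullet_i,d)$ be the ordered \v{C}ech complex of $\ka(-i)$ for this
cover. The projection $\psi_0$ gives
$\ko_{\widehat P}=\prod_{i\geq 0}\ko_H(-i)t^i$.

The automorphisms of $\kf|H$ form a smooth affine group scheme over $H$ with Lie
algebra $\ka$. Let $U$ be one of the affine sets $U_a$ or $U_a\cap U_b$. Over
$U$, lift the conormal module of the unit section to the ideal of that section.
This identifies the completion of the group scheme along the unit section with
the completion of $\ka$ along the zero section. Fix such an identification for
each $U$. Then, functorially in the $k$-algebra $A$, the framed automorphisms of
$\kf_0$ over the part of $\widehat P_A$ above $U$ correspond bijectively to the
series
\[
\sum_{i>0}g_it^i,\qquad g_i\in\Gamma(U,\ka(-i))\otimes_kA .
\]
We write cochains of framed automorphisms in these coordinates. Let
$g=\sum g_it^i$ be a 1-cochain, and $u=u_it^i$ a 0-cochain with a single term.
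By $(\ast)$, the cochain $g'_{ab}=u_a^{-1}g_{ab}u_b$ satisfies
\begin{equation}\label{gauge}
g'_j=g_j\quad\text{for } j<i,\qquad g'_i=g_i+du_i .
\end{equation}

\vskip2mm
(II) \textit{Definition of $\kk$.} Let $R=\bigoplus R_i$ be the ring of
polynomials on $V$. The family of maps $\psi_v$ is the composite of
\[
([w:t],v)\mapsto[w:tv]\in\P(W\oplus V)\qquad\text{and}\qquad
[w:v]\mapsto[w+v].
\]
Let $Y$ be the completion of $\P(W\oplus V)$ along $H=\P(W\oplus 0)$. The first
map induces $\widehat P_R\to Y$. On functions it is the inclusion
\[
\prod_{i\geq 0}\ko_H(-i)t^i\otimes_kR_i\ \subset\
\prod_{i\geq 0}\ko_H(-i)t^i\otimes_kR .
\]
Consider over $Y$ the pullbacks of $\kf$ under $[w:v]\mapsto[w+v]$ and under
$[w:v]\mapsto[w]$. They agree on $H$. By repeated use of $(\ast)$ this
identification extends to the part of $Y$ above each $U_a$. Therefore the family
$(\kf_v)$ over $\widehat P_R$ is obtained by regluing $\kf_0$ with a cocycle
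\[
g=\sum_{i>0}g_it^i,\qquad g_i\in C^1_i\otimes_kR_i .
\]
We refer to the local isomorphisms with $\kf_0$ as \textit{charts}.

We normalise $g$ as in the construction of Kuranishi families. Choose subspaces
$D_i$ with $C^1_i=dC^0_i\oplus D_i$. For $i=1,2,\dots$ in turn, change the
charts by a suitable 0-cochain $u_it^i$ with $u_i\in C^0_i\otimes_kR_i$. These
changes are defined over $Y$, and their product converges $t$-adically. By
\eqref{gauge} we can arrange in this way that
\[
g_i\in D_i\otimes_kR_i\qquad\text{for all } i>0 .
\]
Let $\kk$ consist of the coefficients of the $g_i$ with respect to bases of the
$D_i$. Since $g(v)$ is a cocycle for $\kf_v|\widehat P$, assertion a) holds.

\vskip2mm
(III) \textit{A space of dimension at most $\rho(\ke,t)$.} Let $\gamma=g(v_0)$,
a cocycle for $\ke|\widehat P$. Let $\kn\simeq\ad(\ke)(-1)$ be the sheaf of
sections of $\ad(\ke)$ vanishing on $H$. Put
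\[
\widehat C^q=\prod_{i>0}C^q_it^i,\qquad \widehat D=\prod_{i>0}D_it^i .
\]
The charts identify $\widehat C^0$ with the space of 0-cochains of
$\kn|\widehat P$. For $\tau\in\widehat C^1$ and $\varepsilon^2=0$, the
infinitesimal automorphisms $(\gamma+\varepsilon\tau)_{ab}\,\gamma_{ab}^{-1}$,
read in the chart $a$, form a 1-cochain of $\kn|\widehat P$. This identifies
$\widehat C^1$ linearly with the space of all such 1-cochains, and it does not
change leading coefficients, because $\gamma$ is the identity modulo $t$. The
\v{C}ech differential of $\kn|\widehat P$ thus becomes a linear map
\[
\widehat d:\widehat C^0\to\widehat C^1,\qquad
\widehat d(\eta_it^i+\text{higher terms})=(d\eta_i)t^i+\text{higher terms}.
\]
Let $\Theta$ be the space of those $\tau\in\widehat D$ which are cocycles of
$\kn|\widehat P$ and whose class is the restriction of a class in
$\HH^1(P,\kn)$. Then
\[
\dim\Theta\leq h^1(\kn)+\dim(\widehat D\cap\widehat d\,\widehat C^0).
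\]
If $\eta=\eta_it^i+\cdots$ satisfies $\widehat d\eta\in\widehat D$, then
$d\eta_i\in D_i\cap dC^0_i=0$, that is, $\eta_i\in\HH^0(\ka(-i))$. Filtering by
the order in $t$, we see that $\widehat d^{\,-1}(\widehat D)$ has dimension at
most $\sum_{i>0}h^0(\ka(-i))$. The kernel of $\widehat d$ contains
$\HH^0(P,\kn)$. Hence, by \eqref{sum},
\[
\dim\Theta\leq h^1(\kn)-h^0(\kn)+\sum_{i>0}h^0(\ka(-i))=\rho(\ke,t).
\]

\vskip2mm
(IV) \textit{Proof of b).} Let $\fm$ be the maximal ideal of $\ko_{V,v_0}$. We
have $g_i-\gamma_i\in D_i\otimes_k\fa$. To a linear form $\lambda$ on
$\fa/\fm\fa$ we associate
\[
\tau_\lambda=\sum_{i>0}(1\otimes\lambda)(g_i-\gamma_i)\,t^i\in\widehat D .
\]
The coefficients of the $g_i-\gamma_i$ generate $\fa$, so the linear map
$\lambda\mapsto\tau_\lambda$ is injective. By (III) and Nakayama's lemma it is
enough to show that $\tau_\lambda\in\Theta$.

Let $\lambda\neq 0$, and let $\fb\subset\fa$ be its kernel. This is an ideal.
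For $j\gg 0$ the image of $\fa$ in the Artin algebra
$A'=\ko_{V,v_0}/(\fb+\fm^j)$ is non-zero, by Krull's intersection theorem. The
image is then a line $k\varepsilon$, killed by $\fm$, where $\varepsilon$ is the
class of an element on which $\lambda$ equals 1. Over $A'$ we have
\[
g=\gamma+\varepsilon\tau_\lambda .
\]
Since $v_0\notin W$, the family $(\kf_v)$ defines a principal bundle $\kf'$ over
the whole of $P_{A'}$. Over $A=A'/k\varepsilon$ the cocycles $g$ and $\gamma$
coincide. So the identity maps in the charts define a framed isomorphism
$\ke_A\to\kf'|P_A$ over $\widehat P_A$. By Lemma \ref{lef} it extends to $P_A$.
Lemma \ref{obs} attaches to it a class $\xi\in\HH^1(P,\kn)$. The restriction of
$\xi$ to $\widehat P$ may be computed from any local framed liftings over
$\widehat P_{A'}$. The identity maps in the charts are such liftings, and their
differences form the cocycle $\tau_\lambda$, up to sign. Thus
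$\tau_\lambda\in\Theta$.
\end{proof}
\vskip3mm

We now deduce Theorem 1. By Proposition 1 it suffices to prove that every vector
bundle $F$ associated to $\kf$ is split. Fix $F$. The rank of multiplication by
$t$ is maximal for general $t$, so the hypothesis of the theorem holds for
general $t$. If $n=2$ we may therefore assume that the line $H$ has the generic
splitting type of $F|\P_2$. Put $F_v=\psi_v^\ast F$.

We have $\dim V>\rho(\ke,t)$. By Lemma \ref{kur} b) and Krull's height theorem,
there is an irreducible closed curve $Z\subset V$ through $v_0$ on which every
$f\in\kk$ is constant. Let $\Gamma$ be the smooth projective model of $Z$. The
rational map $v:\Gamma\dashrightarrow V$ has a pole at some point $c$. In a
local parameter $s$ at $c$,
\[
v=s^{-e}(q+\text{terms of positive order in } s),\qquad e>0,\quad
0\neq q\in V .
\]
A homogeneous polynomial of positive degree which is constant on $Z$ must vanish
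at $q$. So $f(q)=0=f(0)$ for all $f\in\kk$, and Lemma \ref{kur} a) gives
$F_q\simeq F_0$ over $\widehat P$.

We continue with an idea of Mohan Kumar \cite{mk}, also used in
\cite[Section 3]{bct}. By Lemma \ref{lef} a), the reflexive extensions of $F_q$
and $F_0$ to $P$ are isomorphic. The first one is locally free at $[0:1]$, since
$q\neq 0$. On the affine space $\{t\neq 0\}=W$, the second one is the sheaf of
the graded module $\HH^0_\ast(F|H)$. This module is therefore free. It follows
that $F|H$ is split, and that both reflexive extensions are direct sums of line
bundles.

If $n\geq 3$, then $\dim H\geq 2$, and $F$ is split by Horrocks' theorem. If
$n=2$ and $q\notin W$, then $F_q$ is the restriction of $F$ to a plane, and
Horrocks' theorem applies again.

There remains the case $n=2$, $q\in W$. Choose a point $p\neq[q]$ on the line
$H$. Let $L\neq H$ be a line of $P$ through $p$, and let $[w:1]$ be a point of
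$L$. For $v\notin W$, the line $\psi_v(L)$ joins $p$ and $[w+v]$. As $v$ runs
through $Z\setminus W$, these lines extend to a family $(L_y)_{y\in\Gamma}$ of
lines of $\P(V)$ through $p$. The line $L_c$ joins $p$ and $[q]$, so $L_c=H$.

For $v\in Z\setminus W$, Lemmas \ref{kur} a) and \ref{lef} give a framed
isomorphism $F_v\simeq F_{v_0}=F|P$ over $P$. Since $p\in H$, it is the identity
on $F(p)$. Hence, for almost all $y$, the bundles $F|L_y$ and $F|L$ have the
same splitting type, and
\begin{equation}\label{flag}
\Phi_j(L_y)=\Phi_j(L)\qquad\text{for all } j .
\end{equation}
Semicontinuity at $c$ gives $h^0(F(-j)|H)\geq h^0(F(-j)|L)$ for all $j$. The
opposite inequalities hold by the choice of $H$. So the splitting type of
$F|L_y$ is constant in a neighbourhood of $c$. There the spaces
$\HH^0(F(-j)|L_y)$ form a vector bundle, and evaluation at $p$ has constant
rank. Thus $y\mapsto\Phi_j(L_y)$ is a morphism to a Grassmannian near $c$, and
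\eqref{flag} also holds for $y=c$.

We have shown that $\Phi_j(L)=\Phi_j(H)$ for all lines $L\subset P$ through $p$.
By Lemma \ref{pencil}, $F|P$ is split, and by Horrocks' theorem so is $F$. This
proves Theorem 1.\qed

\begin{proof}[Proof of the Corollary]
Let $\ke$ be the restriction of $\kf$ to a plane containing $L$, and let $t$ be
an equation of $L$ in this plane. Theorem 1 gives $N+1\leq\rho(\ke,t)$. Put
$E'=\bigoplus\ko_{\P_2}(a_i)$. For $j\gg 0$, formula \eqref{sum} and
Riemann--Roch give
\begin{equation}\label{c2}
\rho(\ke,t)\leq\dim M/tM=\chi(E'(j))-\chi(\ad(\ke)(j))=c_2(\ad(\ke))-c_2(E'),
\end{equation}
because $E'$ and $\ad(\ke)$ have the same rank and first Chern class. Finally,
$c_2(E')=\sum_{i<j}a_ia_j$.
\end{proof}

\section{Proof of Theorem 2}

In this section $P=\P_n=\P(V)$, and $S$ is the ring of polynomials on $V$, with
irrelevant ideal $S_+$. Let $t\neq 0$ be a linear form, $A$ an Artin algebra and
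$z\in V\otimes_k\fm_A$. The formula
\[
\sigma_z(x)=x+t(x)z
\]
defines an automorphism of $V_A$, and of $P_A$, which is the identity on the
hyperplane $H_A=\{t=0\}$. So it makes sense to speak of framed isomorphisms
between a bundle and its pullback under $\sigma_z$. The next two lemmas show
that, for a non-split vector bundle and a suitable $t$, these exist only when
$z$ lies in a fixed finite subscheme of $V$.

\begin{sub}\label{ideal}{\bf Lemma:}\quad
Let $E$ be a non-split vector bundle over $P$. There is a homogeneous
$S_+$-primary ideal $I\subset S$ with the following property. For any $t$, $A$
and $z$ such that a framed isomorphism $E_A\simeq\sigma_z^\ast E_A$ exists, one
has
\begin{equation}\label{inv}
\sigma_z^\ast f-f\in tI\otimes_kA\qquad\text{for all } f\in I .
\end{equation}
\end{sub}

\begin{proof}
Let $(L_\bullet,\partial)$ be the minimal graded free resolution of
$\Lambda=\HH^0_\ast(E)$. It has length $l\geq 1$. Let $e$ be a basis element of
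$L_l$ of the smallest degree, and let $I$ be generated by the coordinates of
$\partial e$. By minimality $I\subset S_+$. Since $\Lambda$ is locally free on
$V\setminus\{0\}$, the map $L_l\to L_{l-1}$ is injective on the fibres there. So
$I$ is $S_+$-primary.

The complexes $(L_\bullet\otimes A,\partial)$ and
$(L_\bullet\otimes A,\sigma_z^\ast\partial)$ resolve $\HH^0_\ast(E_A)$ and
$\HH^0_\ast(\sigma_z^\ast E_A)$. As $t$ is a non-zero-divisor on $\Lambda$, both
reduce modulo $t$ to the same free resolution of $(\Lambda/t\Lambda)\otimes A$
over $(S/tS)\otimes A$. A framed isomorphism induces the identity on this
module, because $\Lambda/t\Lambda\subset\HH^0_\ast(E|H)$.

Lift the isomorphism to a map of complexes $\phi_\bullet$ of degree 0. Modulo
$t$ it is homotopic to the identity. After lifting a homotopy of degree 0 and
correcting $\phi_\bullet$ by it, we may assume that $\phi_\bullet$ is the
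identity modulo $t$. Then $\phi_l(e)=e$, since $L_l$ is zero in degree
$\deg e-1$. Therefore
\[
(\sigma_z^\ast\partial)(e)-\partial e=\phi_{l-1}(\partial e)-\partial e
\ \in\ tIL_{l-1}\otimes_kA .
\]
This is \eqref{inv} for the generators of $I$. It follows for all $f\in I$,
because $\sigma_z^\ast$ is a ring homomorphism which is the identity modulo $t$.
\end{proof}

\begin{sub}\label{fin}{\bf Lemma:}\quad
Let $I\subset S$ be a homogeneous $S_+$-primary ideal. There are linear
coordinates $x_0,\dots,x_n$ on $V$ and positive integers $q_0,\dots,q_n$ such
that, for $t=x_0+\cdots+x_n$ and any $A$ and $z$, condition \eqref{inv} implies
$x_j(z)^{q_j}=0$ for all $j$.
\end{sub}

\begin{proof}
Consider the subrings $S'=k[y_0,\dots,y_n]$, $y_j=x_j^{q_j}$, such that $I$ is
generated by $I'=I\cap S'$. Here the $x_j$ are any linear coordinates, and the
$q_j$ are powers of $p$ if $\mathrm{char}(k)=p>0$, and equal to 1 if
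$\mathrm{char}(k)=0$. The ring $S$ itself is one of them. The monomials
$x^\alpha$ with $\alpha_j<q_j$ form a basis of $S$ over $S'$, and
\begin{equation}\label{dec}
I=\bigoplus_\alpha I'x^\alpha .
\end{equation}
In particular $q_0\cdots q_n\leq\dim S/I$. Choose $S'$ with $q_0\cdots q_n$
maximal.

We claim that no non-zero derivation of $S'$ of the form
\[
\delta=\sum_{j:\,q_j=q}c_j\frac{\partial}{\partial y_j},\qquad c_j\in k,
\quad q\text{ fixed},
\]
maps $I'$ into itself. Suppose that $\delta$ does. Since $k$ is perfect, any
linear change of the $y_j$ with $q_j=q$ comes from a linear change of the
corresponding $x_j$. So we may assume that $\delta=\partial/\partial y_0$. In
characteristic 0, differentiating a power of $y_0$ that lies in $I'$ gives
$1\in I'$, which is false. In characteristic $p$, write $f\in I'$ as
$\sum_{a<p}f_ay_0^a$ with $f_a\in S''=k[y_0^p,y_1,\dots,y_n]$. Applying
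$\delta^{p-1},\delta^{p-2},\dots$ shows successively that
$f_{p-1},f_{p-2},\dots,f_0\in I'$. So $I$ is generated by $I\cap S''$, contrary
to the choice of $S'$. This proves the claim.

Now assume \eqref{inv}. Put $b_j=x_j(z)^{q_j}$, and suppose that the ideal
$\fb=(b_0,\dots,b_n)$ of $A$ is not zero. We have
$\sigma_z^\ast y_j=y_j+b_jt^{q_j}$. For $f\in I'$, the element
$\sigma_z^\ast f-f$ therefore lies in
$(tI\otimes A)\cap(S\otimes\fb)=tI\otimes\fb$, and
\[
\sigma_z^\ast f-f\equiv\sum_jb_jt^{q_j}\frac{\partial f}{\partial y_j}
\pmod{S\otimes\fb^2}.
\]
Apply a non-zero linear form on $\fb/\fm_A\fb$, and divide by $t$. We obtain
constants $c_j$, not all zero and independent of $f$, with
\[
\sum_jc_jt^{q_j-1}\frac{\partial f}{\partial y_j}\in I
\qquad\text{for all } f\in I'.
\]
Let $q$ be the largest $q_j$ with $c_j\neq 0$, say $q=q_0$. Expand $t^{q_j-1}$
in the basis $(x^\alpha)$. The coefficient of $x_0^{q-1}$ is 1 if $q_j=q$, and
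it is 0 if $q_j<q$, for degree reasons. By \eqref{dec} we get
$\sum_{q_j=q}c_j\,\partial f/\partial y_j\in I'$ for all $f\in I'$. This
contradicts the claim.
\end{proof}
\vskip3mm

To prove Theorem 2, let $\ke$ be a non-split principal $G$-bundle over $P$. By
Proposition 1 it has a non-split associated vector bundle $E$. Choose $I$, the
$x_j$, the $q_j$ and $t$ as in the two lemmas. Let $(O,\fm)$ be the local ring
of $V$ at $0$. For an $\fm$-primary ideal $J\subset O$, put $A=O/J$, and let
$z\in V\otimes\fm_A$ be the tautological point. Call $J$ \textit{admissible} if
there is a framed isomorphism $\ke_A\simeq\sigma_z^\ast\ke_A$.

The ideal $\fm$ is admissible. By Lemmas \ref{ideal} and \ref{fin}, every
admissible ideal contains $(x_0^{q_0},\dots,x_n^{q_n})$. So there is a minimal
admissible ideal $J$. Choose a framed isomorphism over $O/J$, and apply Lemma
\ref{obs} with $A'=O/\fm J$. The resulting class can be written as
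\[
\xi_1\otimes\bar f_1+\cdots+\xi_s\otimes\bar f_s
\in\HH^1(\ad(\ke)(-1))\otimes_kJ/\fm J ,
\]
with $s=h^1(\ad(\ke)(-1))$ and $f_\nu\in J$. It vanishes modulo
$J'=\fm J+(f_1,\dots,f_s)$. So $J'$ is admissible, and hence $J'=J$. By
Nakayama's lemma, the $\fm$-primary ideal $J$ is generated by $s$ elements.
Krull's height theorem gives $s\geq\dim O=n+1$.\qed

\section{Proof of Theorem 3}

Theorems 1 and 2 show that a) implies b). Conversely, assume b), and put
$r=\sum h_i-1\geq N$. Choose positive integers $d_0,\dots,d_r$, exactly $h_i$ of
which are equal to $i$, with $d_0=\cdots=d_n=1$. Over $\P_r$ we have an exact
sequence of vector bundles
\begin{equation}\label{euler}
0\to\ko\overset{u}{\longrightarrow}B\to Q\to 0,\qquad
B=\bigoplus_{j=0}^r\ko(d_j),\quad u=(x_0^{d_0},\dots,x_r^{d_r}).
\end{equation}
Let $G\subset\GL_{r+1}$ be the stabiliser of the first basis vector. The frames
of $B$ whose first vector is $u$ form a principal $G$-bundle $\kf$ over $\P_r$,
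with $\ad(\kf)=Q^\ast\otimes B$. Let $\ke$ be its restriction to
$\P_n=\{x_{n+1}=\cdots=x_r=0\}$. By the Euler sequence,
\[
Q^\ast|\P_n\simeq\Omega_{\P_n}\oplus\bigoplus_{j>n}\ko(-d_j).
\]
The group $\HH^1(\Omega_{\P_n}(a))$ is one-dimensional for $a=0$, and zero
otherwise. Hence
\[
h^1(\ad(\ke)(-i))=\sum_jh^1(\Omega_{\P_n}(d_j-i))=h_i .
\]
Since $h_1\neq 0$, the bundle $\ke$ is not split. By construction it extends to
$\P_N$.

If $n\geq 3$, then $\HH^1(\P_n,Q^\ast(-i))=\HH^2(\P_n,Q^\ast(-i))=0$ for $i>0$.
Tensoring \eqref{euler} with $Q^\ast(-i)$ we get $h^1(\P_n,\End(Q)(-i))=h_i$. So
the frame bundle of $Q|\P_n$ satisfies a) with the group $\GL_r$.\qed

\begin{sub}{\bf Remark:}\quad\rm
Take $r=N$ and all $d_j=1$. Then $\rho(\ke,t)=h(\ke)=N+1$, so Theorem 1 fails
for $m=\rho(\ke,t)-n-1$. Moreover
$\ad(\kf)\simeq\Omega_{\P_N}(1)^{\oplus(N+1)}$, and equality holds in the
Corollary. For odd $N$, equality is also attained with a simple group. A null
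correlation bundle over $\P_N$ has rank $N-1$, has $c_1=0$ and $c_2=1$, and is
trivial on a general line. The adjoint bundle of the corresponding
$\Sp_{N-1}$-bundle has the Chern classes of the symmetric square, so its $c_2$
is $N+1$.
\end{sub}

\begin{sub}\label{gain}{\bf Remark:}\quad\rm
For $a\geq 1$, define a bundle $E_a$ of rank 2 over $\P_2$ by
\[
0\to\ko\xrightarrow{(x_0,\,x_1,\,x_2^a)}B=\ko(1)^{\oplus 2}\oplus\ko(a)
\to E_a\to 0,
\]
and let $\ke_a$ be its frame bundle. We have
$\HH^1_\ast(E_a^\ast)=k[x_2]/(x_2^a)$. For $i>0$, the group
$\HH^1(E_a^\ast(a-i))$ therefore injects into $\HH^1(\End(E_a)(-i))$. So
$h(\ke_a)\geq a$. On the other hand, $c_2(E_a)=2a+1$, and $E_a$ restricts to
$\ko(2)\oplus\ko(a)$ on the line $x_2=0$. As $c_2(\End E)=4c_2(E)-c_1(E)^2$ in
rank 2, formula \eqref{c2} gives $\rho(\ke_a,x_2)\leq 4$ for all $a$.
\end{sub}

\begin{sub}{\bf Remark:}\quad\rm
One cannot divide by all linear forms in Theorem 1, that is, replace
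$\rho(\ke,t)$ by the number of generators of $\HH^1_\ast(\ad(\ke))$. Let
$\mathrm{char}(k)\neq 2$ and take $a=2$ above. Then
$\End(E_2)\simeq\ko\oplus(S^2E_2)^\ast(4)$. The dual of the sequence
$0\to B\to S^2B\to S^2E_2\to 0$ shows that $\HH^1_\ast(\End E_2)$ is generated
by three elements. But $E_2$ is not split and extends to $\P_3$, because
$E_2(-2)$ is the restriction of a null correlation bundle to a plane.
\end{sub}

\section{Proof of Proposition 1}\label{prop1}

Let $\ke$ be a principal $G$-bundle over $\P_n=\P(V)$ all of whose associated
vector bundles are split, and let $S$ be the ring of polynomials on $V$. Let $U$
be the unipotent radical of $G$ and $\bar G=G/U$. Let $\bar\ke$ be the induced
$\bar G$-bundle, and fix a closed embedding $\bar G\subset\GL_r$.

\vskip2mm
(I) \textit{The bundle $\bar\ke$ is split.} The associated vector bundle of rank
$r$ is split. So the pullback of its frame bundle to $V\setminus\{0\}$ extends
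to a ${\mathbb G}_m$-equivariant bundle $V\times\GL_r$ over $V$. The reduction
to $\bar G$ is given by an equivariant morphism
$V\setminus\{0\}\to\GL_r/\bar G$. The target is affine, because the identity
component of $\bar G$ is reductive \cite{ri}. Hence the morphism extends to $V$,
and the extension is equivariant. Thus the pullback of $\bar\ke$ extends to a
${\mathbb G}_m$-equivariant principal $\bar G$-bundle $X\to V$.

Choose $e\in X$ above $0$. The equation $s\cdot e=e\lambda(s)$ defines a
homomorphism $\lambda:{\mathbb G}_m\to\bar G$. The modified action
$(s,x)\mapsto(s\cdot x)\lambda(s)^{-1}$ on $X$ fixes $e$. It makes the
coordinate ring $k[X]$ a smooth graded $S$-algebra, and $e$ gives a graded
homomorphism $k[X]\to S/S_+$.

By smoothness, a graded $S$-algebra homomorphism $k[X]\to S/S_+^i$ lifts to an
$S$-algebra homomorphism $k[X]\to S/S_+^{i+1}$. The degree preserving component
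of the lifting is again such a lifting, since the other components take their
values in the square-zero ideal $S_+^i/S_+^{i+1}$. In the limit we obtain a
graded homomorphism $k[X]\to S$. This is a section $\theta:V\to X$ with
$s\cdot\theta(v)=\theta(sv)\lambda(s)$. Let $\bar T$ be the torus
$\lambda({\mathbb G}_m)$. The subbundle $\theta\cdot\bar T$ of $X$ is invariant
under the original action. It therefore descends to a reduction of $\bar\ke$ to
$\bar T$.

\vskip2mm
(II) \textit{The bundle $\ke$ is split.} By (I), $\ke$ reduces to the preimage
$G_0$ of $\bar T$ in $G$. This group is connected and solvable. By
\cite[Theorems 10.6 and 10.9]{bo}, $G_0=T\ltimes U$ for a torus $T$, and there
is a chain
\[
U=U_0\supset U_1\supset\cdots\supset U_l=\{1\}
\]
of closed connected normal subgroups of $G_0$ with
$U_j/U_{j+1}\simeq{\mathbb G}_a$. Put $G_j=T\ltimes U_j$. Then
$G_j/G_{j+1}\simeq U_j/U_{j+1}$ is an affine line, on which $U_j$ acts by
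translations and $T$ by a character.

Consequently, if $\ke_j$ is a reduction of $\ke$ to $G_j$, then $\ke_j/G_{j+1}$
is a torsor under a line bundle over $\P_n$. Since $n\geq 2$, this line bundle
has no first cohomology. So the torsor has a section, and $\ke_j$ reduces to
$G_{j+1}$. After $l$ steps we reach $G_l=T$.\qed

\end{document}
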